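# Higher-Order and Filter-Bank Markov Random Field Priors Under Mesh Refinement: A Null-Space Criterion for Gaussian Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper identifies the mesh-refinement limit of Markov random field priors built from higher-order differences or general filter banks in dimension $d\ge2$. We prove that the limit is Gaussian whenever the filter bank is elliptic and has a finite-dimensional null space. The filter responses may be weighted by any bounded Gaussian scale mixture density, with no moment condition. For clamped boundary conditions, this settles the discretization limit of second-order Cauchy priors. It also covers higher-order total variation and Fields of Experts priors. The proof conditions on latent precisions and shows that the resulting random covariance, lifted from a weighted inner product space, converges in operator norm. As a consequence, conditional mean estimates converge to smoothing splines, even in scalings where the posterior has no limit.

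## 1. Introduction

Non-Gaussian Markov random field priors are used in tomography, deblurring and image restoration to recover unknowns with sharp features. First-order differences are meant to promote jumps, and second-order differences to promote creases [16]. Learned filter banks are meant to capture the statistics of natural images [19, 20]. All of these priors are defined on a grid, so one must ask what they express when the grid is refined.

Lassas and Siltanen [15] showed that the one-dimensional total variation prior becomes Gaussian. Cauchy difference priors were introduced to avoid this, and in one dimension they do [17]. Suuronen, Chada and Roininen [23] then proposed isotropic and anisotropic *second-order* Cauchy priors in two dimensions. They record that both lack convergence proofs [23, Table 1], and leave the continuum limit open.

We solve this problem, for clamped boundary conditions, as a case of a general criterion: in dimension $d\ge2$, an elliptic filter bank with a finite-dimensional null space has a Gaussian limit, however heavy the tails of its Gaussian-mixture weights. The mechanism is redundancy. The filter responses satisfy local linear relations, so no response can be large unless several others are.

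Our starting point is the principle of Sanz-Alonso and Waniorek [18], developed for the framework of [5]. A discretized Gaussian prior is viewed in a weighted inner product space, its covariance is lifted to an operator $P^*CP$ on the continuum space, and convergence of that operator is carried through the Kalman formulas. Their priors are Gaussian and approximate a known limit. We apply the principle conditionally on latent precisions. The lifted covariance is then random, and its limit has to be found.

The closest earlier work concerns nearest-neighbor gradient fields. Latent precisions were used in this setting by Biskup and Kotecký [3] and by Brydges and Spencer [4]. Gaussian free field limits were proved by Biskup and Spohn [2] for precisions bounded above and below, by Armstrong and Wu [1] for the weight $e^{-|\xi|}$, and by Buchholz, Cotar and Schweiger [7] for log-mixtures of uniformly convex potentials. At higher order, Thoma [24] treated uniformly convex functions of the discrete Laplacian. Sellke [21] proved tail bounds, though not scaling limits, for heavy-tailed iterated Laplacian models.

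To our knowledge, no limit theorem was available for heavy-tailed priors with overdetermined higher-order or general stencils. Nearest-neighbor differences satisfy our assumptions, but our concern is with filters that do not define an electrical network. For these there is no maximum principle, no truncation argument and no notion of a path.

Several tools are borrowed. Monotonicity of the precisions goes back to Buchholz [6], and Sellke [21] used it for general linear functionals. Percolation control of extreme precisions is used in [1]. Correctors, the div-curl argument and extension across holes are classical in homogenization [13]. The finite-dimensional null space condition has a continuum counterpart in [22]. The new steps are a variance bound derived from the local relations among filter responses (Proposition 3.4) and a homogenization theorem of arbitrary order without moment conditions (Proposition 3.5).

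### 1.1. Outline and Main Contributions

- Section 2 defines the priors and writes them as Gaussian mixtures in a weighted space.
- Section 3 contains the main results. Theorem 3.1 gives convergence of the lifted conditional covariance, and Theorem 3.2 gives the Gaussian limit of the prior.
- Section 4 treats posteriors (Theorem 4.1) and conditional mean estimates (Theorem 4.2) for every polynomially bounded scaling.
- Section 5 states what remains open. The technical proofs are in Appendices A–D.

### 1.2. Notation

Distances and diameters in $\mathbb Z^d$ use the maximum norm, with closed balls $B(x,t)$. *Connected* refers to nearest neighbors, and *$*$-connected* to sites at distance one. Forward differences are $\nabla_i$, and $\nabla^\alpha=\prod_i\nabla_i^{\alpha_i}$. For $u$ on $\mathbb R^d$ we put $u_n(x)=u(x/n)$.

$H^s$ is the periodic Sobolev space on $[-1,2)^d$, and $\langle\cdot,\cdot\rangle$ extends the $L^2$ pairing. With $\mathsf B_n=\mathbb Z^d\cap[-n,2n)^d$, set
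$$\langle h,h'\rangle_n=n^{-d}\sum_{x\in\mathsf B_n}h(x)\cdot h'(x),\qquad \|h\|_p^p=n^{-d}\sum_{x\in\mathsf B_n}|h(x)|^p .$$
Constants $c,C$ do not depend on $n$, which is always taken large. $O_{\mathbb P}(1)$ denotes a tight sequence of random variables.

## 2. Problem Setting and Computational Framework

Subsection 2.1 introduces the priors and examples. Subsection 2.2 describes their conditionally Gaussian structure.

### 2.1. Markov Random Field Priors

Fix $d\ge2$ and a nonempty open set $\Omega\subset(0,1)^d$. A *filter bank* $D=(D_1,\dots,D_L)$ consists of nonzero, real, finitely supported filters
$$D_iv(x)=\sum_za_i(z)v(x+z),\qquad \hat a(\theta)=\Big(\sum_za_i(z)e^{\mathrm i\theta\cdot z}\Big)_{i=1}^L .$$
Partition $\{1,\dots,L\}$ into groups $J$, each carrying a weight $g_J$ on $\mathbb R^{|J|}$. A *coordinate* is a pair $e=(x,i)$, and we write $Dv(e)=D_iv(x)$. A *cell* is a pair $c=(x,J)$. It has dimension $m_c=|J|$, weight $g_c=g_J$ and response $(Dv)_c=(D_iv(x))_{i\in J}$.

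**Assumption 2.1.**

1. *(Order and Ellipticity.)* For some integer $k\ge1$, we have $c|\theta|^k\le|\hat a(\theta)|\le C|\theta|^k$ on $[-\pi,\pi]^d$.
2. *(Null Space.)* The space $\mathcal N=\{v:\mathbb Z^d\to\mathbb R: Dv=0\}$ is finite dimensional.
3. *(Weights.)* $g_J(\xi)\propto\int\kappa^{|J|/2}e^{-\kappa|\xi|^2/2}\varrho_J(d\kappa)$ for a probability measure $\varrho_J$ on $(0,\infty)$, and $g_J(0)<\infty$.

By Bernstein's theorem, condition 3 says that $g_J$ is bounded, integrable and completely monotone in $|\xi|^2$. It holds for $e^{-|\xi|^p}$ with $0<p\le2$, and for all Student and rotationally symmetric stable densities.

By condition 1, each $D_i$ is a finite combination of translates of the $\nabla^\alpha$ with $|\alpha|=k$. Thus $D$ kills polynomials of degree less than $k$ and maps homogeneous polynomials of degree $k$ to constant vectors. These vectors form a subspace $\mathsf E\subset\mathbb R^L$. The *principal part*
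$$\mathcal D=\sum_{|\alpha|=k}D(x^\alpha/\alpha!)\,\partial^\alpha$$
is elliptic and takes values in $\mathsf E$. With $D_n=n^kD$, Taylor's formula gives $D_nu_n=(\mathcal Du)_n+O(1/n)$ for smooth $u$.

Let $\phi_x$ be the tensor-product B-spline of degree $k$ and mesh $1/n$ centered at $x/n$, and let $\Lambda_n=\{x:\operatorname{supp}\phi_x\subset\Omega\}$. Let $\mathcal V_n$ be the space of functions on $\mathbb Z^d$ that vanish off $\Lambda_n$; this is the clamped boundary condition. The prior on $\mathcal V_n$ has density proportional to
$$\prod_cg_c\big((Dv)_c/\sigma_n\big),\qquad \sigma_n=\tau_n\,n^{d/2-k},\tag{2.1}$$
where constant factors are omitted and the scale $\tau_n>0$ is arbitrary. The unknown function is $P^*v=\sum_xv(x)\phi_x\in H^k_0(\Omega)$.

**Example 2.2 (Second-Order Cauchy Priors).** Let $d=k=2$ and let $D$ consist of the two centered second differences. Then $\mathcal N=\operatorname{span}\{1,x_1,x_2,x_1x_2\}$. One group with $g(\xi)=(1+|\xi|^2)^{-3/2}$ gives the isotropic prior of [23]. Two groups with $g(\xi)=(1+\xi^2)^{-1}$ give the anisotropic one. The boundary factors of [23] are replaced here by clamping.

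**Example 2.3 (Higher-Order Total Variation).** Take nonzero multiples of any family of differences $\nabla^\alpha$, $|\alpha|=k$, that contains $\nabla_1^k,\dots,\nabla_d^k$, and let $g(\xi)=e^{-|\xi|}$. Null vectors are polynomials of degree less than $k$ in each variable. Discretizing $\exp(-\int|\mathcal Du|)$ corresponds to $\tau_n=n^{d/2}$.

**Example 2.4 (Fields of Experts).** Take zero-mean filters, each with its own weight, such as $(1+\xi^2/2)^{-a}$ with $a>1/2$ [19] or a finite Gaussian mixture [20]. The complexification of $\mathcal N$ is dual to the quotient of the Laurent polynomial ring by the ideal of the filters. So, for $d=2$, condition 2 says that the filters have no nontrivial common factor.

**Remark 2.5.** Condition 2 forces $L\ge2$. Indeed, the zeros in $(\mathbb C\setminus\{0\})^d$ of a single Laurent polynomial are not isolated, and each gives an exponential null vector. One-filter priors can behave quite differently. For Cauchy sheets and Cauchy SPDE priors [8, 23] the responses are independent, and every linear functional of the field is Cauchy distributed on every mesh.

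### 2.2. Computational Framework

Inserting the mixture representation into (2.1) introduces a precision $\kappa_c$ for each cell. We write $\kappa_e$ for the precision of the cell containing $e$, and $K(x)=\operatorname{diag}(\kappa_{(x,i)})_{i\le L}$. Given $\kappa$, the vector $v/\tau_n$ has density proportional to $e^{-\mathcal E_n/2}$, where
$$\mathcal E_n(v)=n^{-d}\sum_xD_nv(x)\cdot K(x)D_nv(x).$$
The marginal law $\nu_n$ of $\kappa$ and the law of the normalized field $X_n=P^*v/\tau_n$ do not depend on $\tau_n$.

As in [5, 18], equip $\mathcal V_n$ with the inner product of the mass matrix $M=(\langle\phi_x,\phi_{x'}\rangle)$. The adjoint of $P^*$ is $Pf=M^{-1}(\langle f,\phi_x\rangle)_x$. If $A_\kappa$ is the matrix of $\mathcal E_n$, the conditional covariance in the weighted space is $C_\kappa=A_\kappa^{-1}M$. Its lift
$$\mathcal C_n=P^*C_\kappa P:H^{-k}\to H_0^k(\Omega)$$
is the conditional covariance of $X_n$. Put $Q_n(f,f')=\langle f,\mathcal C_nf'\rangle$. Then
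$$Q_n(f):=Q_n(f,f)=\sup_{v\in\mathcal V_n}\big(2\langle f,P^*v\rangle-\mathcal E_n(v)\big)=\sup_{v\in\mathcal V_n,\ \mathcal E_n(v)\le1}\langle f,P^*v\rangle^2.\tag{2.2}$$
In particular, $Q_n(f)$ is a decreasing function of $\kappa$.

The function $\partial_i^kP^*v$ has coefficients $n^k\nabla_i^kv$ in a nonnegative spline partition of unity. Jensen's inequality, Parseval's identity with Assumption 2.1(1), and Poincaré's inequality therefore give
$$\|v\|_2+\|P^*v\|_{H^k}\le C\|D_nv\|_2,\qquad v\in\mathcal V_n.\tag{2.3}$$

## 3. Convergence of Priors Under Mesh Refinement

We first state the main results. Subsections 3.1–3.3 present the three ingredients, and Subsection 3.4 combines them.

A positive-definite symmetric map $\bar A$ on $\mathsf E$ defines a coercive form on $H_0^k(\Omega)$,
$$\mathfrak a(u,u')=\int_\Omega\mathcal Du\cdot\bar A\,\mathcal Du'.$$
Define $\mathcal Cf\in H_0^k(\Omega)$ by $\mathfrak a(\mathcal Cf,u)=\langle f,u\rangle$ for all $u\in H^k_0(\Omega)$. Put $Q(f,f')=\langle f,\mathcal Cf'\rangle$ and $Q(f)=Q(f,f)$.

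**Theorem 3.1 (Operator-Norm Convergence of Conditional Covariances).** *Under Assumption 2.1 there is a positive-definite $\bar A$, depending only on the filters and the weights, such that:*

*(a) $\mathbb E|Q_n(f,f')-Q(f,f')|\to0$ for all $f,f'\in H^{-k}$.*

*(b) For every $s<k-d/2$, $\mathbb E\|\mathcal C_n-\mathcal C\|\to0$ in the trace norm, and hence the operator norm, of maps $H^{-s}\to H^s$.*

**Theorem 3.2 (Gaussian Limit of the Prior).** *Under Assumption 2.1, for every $s<k-d/2$, the law of $X_n$ converges to the centered Gaussian measure $\mathsf N(0,\mathcal C)$ in the 2-Wasserstein distance on $H^s$.*

Since $P^*v=\tau_nX_n$, every limit of the priors, under any scaling, is Gaussian or the point mass at zero. In Example 2.2, the only nontrivial limits arise when $\sigma_n$ is of order $1/n$. They are Gaussian random functions with a fourth-order precision operator.

### 3.1. Law of the Latent Precisions

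A function of $\kappa$ is *local* if it is measurable and depends on finitely many cells. We write $\kappa^x$ for the configuration seen from $x$, and $\varrho_c=\varrho_J$ for $c=(x,J)$.

**Proposition 3.3 (Infinite-Volume Limit).** *There are laws $\nu_\Lambda$, for finite $\Lambda\subset\mathbb Z^d$, and $\nu$ on configurations over all cells, with $\nu_n=\nu_{\Lambda_n}$, such that:*

*(a) Under each of them, the marginal on any finite set of cells has density at most $\prod_cC(1\vee\kappa_c)^{m_c/2}$ with respect to $\prod_c\varrho_c$.*

*(b) $\nu_\Lambda(F)\le\nu(F)$ for nonnegative decreasing local $F$.*

*(c) $\nu_\Lambda(F)\to\nu(F)$ as $\operatorname{dist}(0,\Lambda^c)\to\infty$, for bounded local $F$.*

*(d) $\nu$ is stationary and ergodic.*

The proof is in Appendix A.

### 3.2. Uniform Bound on the Covariances

The inverse precisions need not be integrable. The next result, proved in Appendix B, replaces them by integrable quantities. Let $\|f\|_*$ be the norm of $f$ in the dual of $H_0^k(\Omega)$.

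**Proposition 3.4 (Finite Local Variance).** *There are finite sets of coordinates $S_e$ and local functions $R_e(\kappa)$, both translation covariant, such that $\mathbb ER_e\le C$ under $\nu$ and every $\nu_\Lambda$, and*
$$Dv(e)^2\le R_e\sum_{e'\in S_e}\kappa_{e'}Dv(e')^2\qquad\text{for all }v:\mathbb Z^d\to\mathbb R.\tag{3.1}$$
*Consequently, for all fields $h$ and finitely supported $v$,*
$$\langle h,D_nv\rangle_n^2\le C\,\mathcal E_n(v)\;n^{-d}\sum_{e\in\mathsf B_n\times\{1,\dots,L\}}R_eh_e^2.\tag{3.2}$$
*Moreover, $\nu_n(Q_n(f))\le C\|f\|_*^2$, and the sequence $Q_n(f)$ is uniformly integrable under $\nu$.*

### 3.3. Homogenization

**Proposition 3.5 (One-Sided Limits).** *There is a positive-definite $\bar A$ such that, for $u\in C_c^\infty(\Omega)$ and $f=\mathcal D^*\bar A\mathcal Du$:*

*(a) $\liminf_n\nu_n(Q_n(f))\ge Q(f)$.*

*(b) $(Q_n(f)-Q(f))_+\to0$ in $\nu$-probability.*

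The proof is in Appendix C. The two parts concern different laws. Monotonicity will connect them, so we never need uniqueness of the infinite-volume measure.

### 3.4. Proof of the Main Results

*Proof of Theorem 3.1.* Take $f$ as in Proposition 3.5. By part (b) and uniform integrability, $\nu((Q_n(f)-Q(f))_+)\to0$. The integrand is decreasing and local, so Proposition 3.3(b) gives the same limit under $\nu_n$. Together with part (a) and the identity $|t|=2t_+-t$, this yields $\mathbb E|Q_n(f)-Q(f)|\to0$.

Such $f$ are dense for $\|\cdot\|_*$. Proposition 3.4 and the Cauchy–Schwarz inequality give
$$\mathbb E|Q_n(f)-Q_n(f')|\le C\|f-f'\|_*\|f+f'\|_* .$$
So the convergence extends to all $f$, and polarization proves (a).

For (b), let $(f_i)$ be the real trigonometric orthonormal basis of $H^{-s}$. Since $s<k-d/2$, we have $\sum_i\|f_i\|_*^2<\infty$. Identify $\mathcal C_n$ with the nonnegative matrix $(Q_n(f_i,f_j))$, and let $\Pi$ project onto the first $m$ indices. Then
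$$\mathbb E\|\mathcal C_n-\Pi\mathcal C_n\Pi\|_{\rm tr}\le2(\mathbb E\operatorname{tr}\mathcal C_n)^{1/2}\Big(\sum_{i>m}\mathbb EQ_n(f_i)\Big)^{1/2}\le C\Big(\sum_{i>m}\|f_i\|_*^2\Big)^{1/2}.$$
The same bound holds for $\mathcal C$, and the finite block converges by (a). ∎

*Proof of Theorem 3.2.* View $\mathcal C_n$ and $\mathcal C$ as covariance operators on $H^s$. Apply their square roots to one white noise that is independent of $\kappa$. The mean squared distance of this coupling is $\mathbb E\|\mathcal C_n^{1/2}-\mathcal C^{1/2}\|_{\rm HS}^2$. By the Powers–Størmer inequality [12], it is at most $\mathbb E\|\mathcal C_n-\mathcal C\|_{\rm tr}$. ∎

## 4. Posteriors and Conditional Means Under Mesh Refinement

We now pass the convergence through Bayes' rule. The unknown $u=\tau_nX_n$ is observed through
$$y=\mathcal Fu+\text{noise},\qquad \mathcal Fu=(\langle f_i,u\rangle)_{i=1}^{d_y},\qquad\text{noise}\sim\mathsf N(0,\Gamma),\tag{4.1}$$
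with $\Gamma$ positive definite. The $f_i$ belong to $H^{-\beta}$ for some $0\le\beta<k$, and are linearly independent on $H_0^k(\Omega)$. For $d=k=2$, this allows blurred pixels, line integrals and point values.

Throughout this section, Assumption 2.1 holds, $s<k-d/2$, and
$$\tau_n\to\tau\in[0,\infty],\qquad\tau_n\le n^a\ \text{ for some }a>0.$$

**Theorem 4.1 (Posterior Limits).** *(a) If $\tau<\infty$, the posteriors converge weakly on $H^s$ to the posterior under the prior $\mathsf N(0,\tau^2\mathcal C)$. This holds for (4.1), and for every likelihood that is a bounded, positive, continuous function of $(u,\mathcal Fu)\in H^s\times\mathbb R^{d_y}$.*

*(b) If $\tau=\infty$, the posteriors for (4.1) have no weakly convergent subsequence.*

**Theorem 4.2 (Conditional Mean Limits).** *The posterior means for (4.1) converge weakly in $H_0^k(\Omega)$, and hence strongly in $H^t$ for $t<k$, to*
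$$m_\tau=\mathcal C\mathcal F^*(\mathcal F\mathcal C\mathcal F^*+\tau^{-2}\Gamma)^{-1}y,\qquad m_0=0.$$

For $0<\tau<\infty$, $m_\tau$ minimizes $|\Gamma^{-1/2}(y-\mathcal Fu)|^2+\tau^{-2}\mathfrak a(u,u)$. For $\tau=\infty$, which is the natural scaling in Example 2.3, it is the interpolant of least energy. In every case the limit is linear in the data and lies in $H^k$. For $k=2$ it therefore has neither jumps nor creases.

To prove both theorems, let $\Sigma_n=\mathcal F\mathcal C_n\mathcal F^*$. Theorem 3.1 gives $\Sigma_n\to\mathcal F\mathcal C\mathcal F^*$ in probability, and the limit is positive definite. Given $\kappa$ and $y$, the unknown is Gaussian with mean $\mathcal C_n\mathcal F^*w_n$, where
$$w_n=(\Sigma_n+\tau_n^{-2}\Gamma)^{-1}y .$$
The posterior law of $\kappa$ has density $\lambda_n/\mathbb E\lambda_n$ with respect to $\nu_n$, where
$$\lambda_n=(1\vee\tau_n)^{d_y}\det(\tau_n^2\Sigma_n+\Gamma)^{-1/2}\exp\big(-\tfrac12y^T(\tau_n^2\Sigma_n+\Gamma)^{-1}y\big).$$
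In probability, $\lambda_n$ tends to a positive constant and $w_n$ to a constant vector.

**Lemma 4.3 (Control of the Posterior Weights).** *The sequence $\lambda_n(1+|w_n|)$ is bounded in $L^4(\nu_n)$.*

The proof is in Appendix D.

*Proof of Theorem 4.1.* (a) The fields $X_n$ are tight in $H^s$ by Theorem 3.2. Any finitely many functionals $\langle f,X_n\rangle$ with $f\in H^{-k}$ are conditionally Gaussian, and their covariance converges in probability. Hence $(\tau_nX_n,\tau_n\mathcal FX_n)$ converges in law to its Gaussian counterpart. The numerator and denominator in Bayes' formula then converge.

(b) Choose a smooth $f_0$ that is linearly independent of $f_1,\dots,f_{d_y}$ on $H^k_0(\Omega)$. Given $\kappa$ and $y$, the variance of $\langle f_0,u\rangle$ is at least $\tau_n^2\min_wQ_n(f_0-\mathcal F^*w)$. This tends to infinity in probability by Theorem 3.1(a). The weights $\lambda_n$ are uniformly integrable, so the posterior probability of $\{|\langle f_0,u\rangle|\le t\}$ tends to zero for every $t$. ∎

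*Proof of Theorem 4.2.* Pairing the posterior mean with $f\in H^{-k}$ gives $\mathbb E[\lambda_nQ_n(f,\mathcal F^*w_n)]/\mathbb E\lambda_n$. Since $w_n^T\Sigma_nw_n\le y^Tw_n$,
$$\lambda_n|Q_n(f,\mathcal F^*w_n)|\le Q_n(f)^{1/2}\,\lambda_n(|y||w_n|)^{1/2}.$$
By Proposition 3.4 and Lemma 4.3, the right side has $L^{4/3}$ norm at most $C\|f\|_*$. So the posterior means are bounded in $H^k_0(\Omega)$, and the integrands are uniformly integrable. Their convergence in probability identifies the limit as $\langle f,m_\tau\rangle$. ∎

## 5. Conclusion and Future Directions

Heavy tails do not survive mesh refinement in an elliptic filter bank with a finite-dimensional null space, whatever its order. Within the class of elliptic Gaussian-mixture priors with clamped boundary, a non-Gaussian limit in dimension $d\ge2$ requires either an infinite-dimensional null space or filters or weight shapes that change with the mesh.

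Our argument gives no convergence rate, and it does not treat MAP estimates. It also relies on the monotonicity supplied by clamping. Free and periodic boundary conditions, and the particular boundary factors of [23], remain open.

## Appendix A. Proofs for Subsection 3.1

We use the Holley–Preston inequality [11, 14]. Suppose $W,W'$ are probability densities with respect to a product measure on $(0,\infty)^m$, and
$$W(\kappa\vee\kappa')\,W'(\kappa\wedge\kappa')\ge W(\kappa)\,W'(\kappa')\qquad\text{for all }\kappa,\kappa'.$$
Then every bounded increasing function has at least as large a mean under $W$ as under $W'$.

*Proof of Proposition 3.3.*

**Finite sets of cells.** For a finite set $\mathsf F$ of cells and a subspace $U\subset\prod_{c\in\mathsf F}\mathbb R^{m_c}$, put
$$W_U(\kappa)=\prod_{c\in\mathsf F}\kappa_c^{m_c/2}\int_U\exp\Big(-\tfrac12\sum_c\kappa_c|\xi_c|^2\Big)d\xi .$$
Let $V_c(U,\kappa)$ be the mean of $|\xi_c|^2$ under the corresponding Gaussian law on $U$. Then
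$$\partial_{\kappa_c}\log W_U=\frac{m_c}{2\kappa_c}-\frac12V_c(U,\kappa).\tag{A.1}$$
The variance of $h\cdot\xi$ equals $\sup_{\xi\in U}(2h\cdot\xi-\sum_c\kappa_c|\xi_c|^2)$. Hence $V_c$ increases with $U$, decreases with $\kappa$, and lies in $[0,m_c/\kappa_c]$.

It follows that changing $\kappa_c$ from $1$ to $t$ multiplies $W_U$ by a factor between $(1\wedge t)^{m_c/2}$ and $(1\vee t)^{m_c/2}$. By Assumption 2.1(3), $W_U\prod_c\varrho_c$ can therefore be normalized to a law $\nu_U$. Under this law, the conditional density of $\kappa_c$ given the other precisions is at most $C(1\vee\kappa_c)^{m_c/2}$. Applying this one cell at a time gives (a) for $\nu_U$.

**Monotonicity.** Let $U\subset U'$. Given $\kappa,\kappa'$, put $\Delta=\kappa\vee\kappa'-\kappa=\kappa'-\kappa\wedge\kappa'$. For $0\le t\le1$, the point $\kappa+t\Delta$ dominates $\kappa\wedge\kappa'+t\Delta$, and the two agree wherever $\Delta_c>0$. Integrating (A.1) along these segments gives
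$$\frac{W_U(\kappa\vee\kappa')}{W_U(\kappa)}\ge\frac{W_{U'}(\kappa')}{W_{U'}(\kappa\wedge\kappa')}.$$
Thus
$$U\subset U'\quad\Longrightarrow\quad\nu_U\text{ stochastically dominates }\nu_{U'}.\tag{A.2}$$

**The limit.** Say that $\Lambda$ *touches* $c$ if $(Dv)_c\ne0$ for some $v$ supported in $\Lambda$. Let $\mathsf F$ contain all such cells, and let $U=\{Dv|_{\mathsf F}:\operatorname{supp}v\subset\Lambda\}$. Enlarging $\mathsf F$ only adds independent precisions, so the laws $\nu_U$ define a law $\nu_\Lambda$ on all cells. Since $D$ is injective on finitely supported functions, integrating out $v$ in (2.1) shows that the prior is proper and that $\nu_n=\nu_{\Lambda_n}$.

By (A.2), for bounded increasing local $F$, the mean $\nu_\Lambda(F)$ decreases with $\Lambda$. It therefore tends to its infimum as $\operatorname{dist}(0,\Lambda^c)\to\infty$. The marginals are tight by (a), so they converge weakly to those of a stationary law $\nu$. Their densities share an integrable bound, which extends the convergence to all bounded local $F$. This proves (a)–(c).

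**Ergodicity.** Let $F\ge0$ be bounded, increasing and local, and let $\Lambda$ touch all cells on which $F$ depends. For large $|x|$, the sets $\Lambda$ and $\Lambda+x$ touch disjoint sets of cells, so $W_U$ factorizes. Hence
$$\nu\big(F(\kappa)F(\kappa^x)\big)\le\nu_{\Lambda\cup(\Lambda+x)}\big(F(\kappa)F(\kappa^x)\big)=\nu_\Lambda(F)^2.$$
Letting $\Lambda$ grow shows that $\limsup_{|x|\to\infty}\operatorname{Cov}_\nu(F(\kappa),F(\kappa^x))\le0$. So the spatial averages of $F$ converge to $\nu(F)$ in $L^2$. Such $F$ span a dense subspace of $L^2(\nu)$, which proves (d). ∎

We will use the ergodic theorem in the following form: $n^{-d}\sum_x\eta_n(x)F(\kappa^x)\to\nu(F)\int\eta$ in $L^1(\nu)$, for $F\in L^1(\nu)$ and $\eta\in C_c(\mathbb R^d)$.

## Appendix B. Proofs for Subsection 3.2

The space $\mathbb R^{\mathbb Z^d}$ is the algebraic dual of the space of finitely supported functionals. This gives a *duality principle*: if a finitely supported functional vanishes on the common kernel of a family of such functionals, it is a finite linear combination of them.

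Choose $\ell\ge1$ so that the filters are supported in $B(0,\ell)$ and elements of $\mathcal N$ are determined by their values there. Let $\Pi_xv\in\mathcal N$ be the least-squares fit to $v$ on $B(x,\ell)$.

**Lemma B.1 (Local Fit).** *There are $\rho\ge\ell$ and $\gamma\ge1$, depending only on $D$, such that for every finite $*$-connected set $G$ and all $x,x_0\in G$,*
$$\max_{B(x,2\ell)}|v-\Pi_{x_0}v|\le Ce^{\gamma\operatorname{diam}G}\max\{|Dv(z)|:\operatorname{dist}(z,G)\le\rho\}.$$

*Proof.* For $z\in B(x,2\ell)$, the functional $v\mapsto(v-\Pi_xv)(z)$ vanishes on $\mathcal N$. By duality, for a suitable $\rho$,
$$\max_{B(x,2\ell)}|v-\Pi_xv|\le C\max_{B(x,\rho)}|Dv| .$$
Let $\varepsilon$ be the maximum on the right of the claim. For $*$-neighbors $x',x''\in G$, we get $|\Pi_{x'}v-\Pi_{x''}v|\le C\varepsilon$ on $B(x',\ell)$.

Translations act linearly on the finite-dimensional space $\mathcal N$. So every $\mathsf p\in\mathcal N$ satisfies $|\mathsf p(z)|\le C^{1+\operatorname{dist}(z,x')}\max_{B(x',\ell)}|\mathsf p|$. Now sum the increments along a path in $G$ from $x_0$ to $x$, which has at most $(1+\operatorname{diam}G)^d$ steps. ∎

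**Lemma B.2 (No Isolated Responses).** *If $Dv$ has at most two nonzero coordinates, then $Dv=0$.*

*Proof.* Since $d\ge2$, the complement of a large box is connected. By Lemma B.1, $v$ agrees there with a single element of $\mathcal N$. Subtracting it, we may assume that $v$ is finitely supported.

If $v\ne0$, then every $D_iv$ is nonzero, because Laurent polynomials have no zero divisors. Each $D_iv$ sums to zero, so it has at least two nonzero entries. As $L\ge2$, there are at least four nonzero coordinates in total, a contradiction. ∎

*Proof of Proposition 3.4.*

**Local relations.** Fix $e$. By Lemma B.2 and duality, $Dv(e)$ is a linear combination of the coordinates in a finite set $S'\not\ni e$. For the same reason, for each $e'\in S'$, it is a finite combination of coordinates other than $e$ and $e'$. Let $S_e$ consist of $e$ and all coordinates in these relations, chosen covariantly under translations. Let $U_e=\{Dv|_{S_e}:v\in\mathbb R^{\mathbb Z^d}\}$. By construction,
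$$\xi\in U_e,\ \xi_e\ne0\quad\Longrightarrow\quad\xi\text{ has at least three nonzero entries}.\tag{B.1}$$
Define
$$R_e=\max\Big\{\xi_e^2:\xi\in U_e,\ \sum_{e'\in S_e}\kappa_{e'}\xi_{e'}^2\le1\Big\}.$$
This is positive, decreasing in $\kappa$, and satisfies (3.1).

**Integrability.** Write $U_e=\ker H$, with $H$ of full row rank. The subspace defining $\nu_\Lambda$ is contained in $U'=\{\xi:\xi|_{S_e}\in U_e\}$. Up to a constant, $W_{U'}$ is the density at zero of $H\xi$ for independent $\xi_{e'}\sim\mathsf N(0,1/\kappa_{e'})$. That is, $W_{U'}$ is proportional to
$$W=\det\big(H\operatorname{diag}(1/\kappa_{e'})H^T\big)^{-1/2}.$$
By (A.2), $\nu_\Lambda(R_e)\le\int R_eW\,d\varrho\big/\int W\,d\varrho$, where $\varrho$ is the product measure on the cells meeting $S_e$. By Assumption 2.1(3), it suffices to prove
$$R_eW\le C\prod_{e'\in S_e}(1\vee\kappa_{e'})^{1/2}.\tag{B.2}$$

Let $S=\{e'\in S_e:1/\kappa_{e'}\ge\varepsilon R_e\}$. We claim that, for a small fixed $\varepsilon$, some $\xi\in U_e$ with $\xi_e\ne0$ is supported in $S$. Otherwise, on $U_e$, the entry $\xi_e$ is a linear combination of the entries outside $S$. There are finitely many possible $S$, so the coefficients are uniformly bounded. Then
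$$\xi_e^2\le C\sum_{e'\notin S}\xi_{e'}^2\le C\varepsilon R_e\sum_{e'\in S_e}\kappa_{e'}\xi_{e'}^2,$$
which gives $R_e\le C\varepsilon R_e$. This is impossible for small $\varepsilon$.

By (B.1), column $e$ of $H$ is nonzero and is not parallel to any other nonzero column. Since $H\xi=0$, the set $S$ indexes column $e$ and another nonzero column, and these two are independent. Extend them to a basis of columns. The corresponding term of the Cauchy–Binet formula gives
$$W^{-2}\ge c\,(\varepsilon R_e)^2\prod_{e'\in S_e}(1\wedge\kappa_{e'}^{-1}).$$
This is (B.2). The bound on $\mathbb ER_e$ passes to $\nu$ by truncation and Proposition 3.3(c).

**Consequences.** Each coordinate belongs to boundedly many sets $S_e$. So (3.1) and the Cauchy–Schwarz inequality give (3.2).

By (2.3) and the Riesz theorem, there is a deterministic $h$ with $\|h\|_2\le C\|f\|_*$ and $\langle f,P^*v\rangle=\langle h,D_nv\rangle_n$ on $\mathcal V_n$. Hence $Q_n(f)\le Cn^{-d}\sum_eR_eh_e^2$, which gives the bound on the mean. The right side is a bounded multiple of a convex combination of the $R_e$. Under $\nu$ these have finitely many distinct laws, all integrable, so uniform integrability follows. ∎

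## Appendix C. Proofs for Subsection 3.3

### C.1. Flattening Near Extreme Precisions

Fix a large $b\ge1$. A site is *regular* if all of its precisions lie in $[1/b,b]$, and $\chi$ denotes the indicator of the regular sites. A site is *marked* if it is within distance $\rho$ of an irregular site. A *cluster* is a connected component of marked sites. The *hull* of a finite cluster is its union with the finite components of its complement. Put
$$r(x)=2\ell+\rho+\max\{\operatorname{diam}I:I\text{ is a hull meeting }B(x,\ell)\},\qquad\Theta(x)=e^{\gamma r(x)},$$
with $\max\emptyset=0$. For $h\ge0$, let $h^*(x)=\max_{B(x,r(x))}h$.

**Lemma C.1 (Size of Hulls).** *For every $N$ one can choose $b$ so that, under $\nu$ and every $\nu_\Lambda$, all clusters are almost surely finite and $\mathbb E\Theta(x)^N\le C$.*

*Proof.* By Proposition 3.3(a), any $m$ sites with disjoint $\rho$-balls are all marked with probability at most $\epsilon_b^m$, where $\epsilon_b\to0$ as $b\to\infty$. A self-avoiding path of $t$ steps contains at least $t/(4\rho+1)^d$ such sites. A hull of diameter $t$ meeting $B(x,\ell)$ contains a marked path of $t$ steps that starts in $B(x,t+\ell)$. This has probability at most
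$$(2t+2\ell+1)^d(2d)^t\epsilon_b^{\,t/(4\rho+1)^d},$$
which decays at any prescribed exponential rate if $b$ is large. The same count excludes infinite clusters. ∎

Two hulls are either nested or disjoint. We call the maximal ones *islands*. The outer vertex boundary $\partial I$ of an island consists of unmarked sites. It is $*$-connected, as is the outer boundary of every finite connected subset of $\mathbb Z^d$ with connected complement [9, 10].

Let $z_I$ be the lexicographically first point of $\partial I$. Define the linear *flattening* map $T$ by
$$Tv=v-\sum_Iv_I,\qquad v_I=(v-\Pi_{z_I}v)\mathbb 1_I .$$
It fixes $\mathcal N$ and commutes with joint translations of $v$ and $\kappa$.

**Lemma C.2 (Flattening Estimates).** *For every $v:\mathbb Z^d\to\mathbb R$:*

*(a) $|DTv|\le C\chi\,\Theta\,(\chi|Dv|)^*$.*

*(b) $Dv_I(x)$ vanishes unless $I$ meets $B(x,\ell)$. If it does, $Dv_I(x)$ either equals $Dv(x)$ or is bounded by the right side of (a).*

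*(c) $|v-Tv|\le C\Theta|Dv|^*$.*

*Proof.* If $B(x,\ell)\subset I$, then $Dv_I(x)=Dv(x)$ and $DTv(x)=0$. This case includes every irregular $x$.

If $B(x,\ell)$ meets both $I$ and its complement, it contains a point $x'\in\partial I$, and $B(x,\ell)\subset B(x',2\ell)$. Apply Lemma B.1 with $G=\partial I$. Every site within distance $\rho$ of $\partial I$ is regular and lies in $B(x,r(x))$. This proves (b). Part (a) follows because boundedly many islands meet $B(x,\ell)$.

For (c), apply Lemma B.1 with $G=I\cup\partial I$. ∎

We record four consequences. Let $\mathcal G_n=\{\Theta\le n^\delta\text{ on }\mathsf B_n\}$, with $\delta=1/4$ in this appendix. We take $N$ large, depending only on $d$.

**Good event.** We have $\mathbb P(\mathcal G_n^c)\le Cn^{d-\delta N}\to0$. On $\mathcal G_n$, $r\le\log n$ on $\mathsf B_n$. For functions supported in $[-n/2,3n/2]^d$, the map $T$ then enlarges supports by at most $2\log n$.

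**Maximal inequality.** Let $h\ge0$ be supported in $\mathsf B_n$, and let $1\le p<q$ be fixed in terms of $d$. Then
$$\|\Theta^2h^*\|_p\le O_{\mathbb P}(1)\,\|h\|_q,\tag{C.1}$$
where the factor does not depend on $h$. To see this, bound the maximum by a sum:
$$\|\Theta^2h^*\|_p^p\le n^{-d}\sum_zh(z)^p\sum_x\Theta(x)^{2p+1}e^{-\operatorname{dist}(x,z)}.$$
Then apply Hölder's inequality, and bound the moments of the inner sum by Lemma C.1.

**Cancellation.** Suppose $D^*j=0$, where $D^*$ is the adjoint filter bank, and let $\eta\in C_c^\infty(\Omega)$. Then, on $\mathcal G_n$,
$$|\langle\eta_nj,D(v-Tv)\rangle_n|\le\frac{C\log n}n\Big\|\,|j\cdot Dv|+\chi\Theta|j|(\chi|Dv|)^*\Big\|_1.\tag{C.2}$$
Indeed, $\sum_xj\cdot Dv_I=0$ for each island. In the term belonging to $I$, we may therefore replace $\eta_n(x)$ by $\eta_n(x)-\eta_n(z_I)=O(n^{-1}\log n)$. Now use Lemma C.2(b).

**Smooth functions.** For $E\in\mathsf E$, choose a homogeneous polynomial $\mathsf p$ of degree $k$ with $D\mathsf p=E$, and put $Z^E=DT\mathsf p$. As $T$ fixes $\mathcal N$, this field is well defined, linear in $E$, and stationary. It satisfies $|Z^E|\le C\chi\Theta|E|$. If $u$ has bounded derivatives up to order $k+1$, apply Lemma C.2(a) to $n^ku_n-\mathsf p$ with $D\mathsf p=\mathcal Du(x/n)$. This gives
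$$\big|D_nTu_n(x)-Z^{\mathcal Du(x/n)}(x)\big|\le C\chi(x)\Theta(x)^2/n.\tag{C.3}$$
Constant fields satisfy $D^*j=0$. So (C.2) with $v=\mathsf p$ and the ergodic theorem show that $\nu(Z^E(0))=E$.

### C.2. The Effective Matrix

Consider the Hilbert space of stationary $\mathbb R^L$-valued fields with inner product
$$[\zeta,\zeta']=\nu\big(\zeta(0)\cdot K(0)\zeta'(0)\big).$$
Let $\mathcal T$ be the space of bounded local functions $\psi$ that vanish whenever some precision in $B(0,\ell)$ exceeds a threshold, which may depend on $\psi$. Writing $\psi(x)=\psi(\kappa^x)$, the field $D\psi$ has bounded energy density.

Let $\zeta^E$ be the component of $Z^E$ orthogonal to the closure of $D\mathcal T$, and define $\bar A$ by
$$E'\cdot\bar AE=[\zeta^E,\zeta^{E'}]=[\zeta^E,Z^{E'}].$$
For $\psi\in\mathcal T$, the field $\xi=Z^E+D\psi$ has the form $Dv$ and has mean $E$. By (3.1) and the Cauchy–Schwarz inequality, $|E|^2\le C[\xi,\xi]$. Taking the infimum over $\psi$ shows that $\bar A$ is positive definite.

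Orthogonality and stationarity give $\nu(\psi(0)\,D^*(K\zeta^E)(0))=0$ for all $\psi\in\mathcal T$. Each term here is integrable, because the precisions involved are bounded where $\psi(0)\neq0$. Letting the threshold grow shows that $D^*(K\zeta^E)=0$ almost surely. Therefore $j=K\zeta^E-\bar AE$ satisfies
$$D^*j=0,\qquad\chi j\in L^2(\nu),\qquad\nu\big(j(0)\cdot Z^{E'}(0)\big)=0\quad\text{for all }E'\in\mathsf E.\tag{C.4}$$

From now on, fix $u\in C_c^\infty(\Omega)$ and $f=\mathcal D^*\bar A\mathcal Du$, so that $Q(f)=\langle f,u\rangle=\mathfrak a(u,u)$. Write $\mathcal Du=\sum_a\eta^aE_a$ in a basis $(E_a)$ of $\mathsf E$.

### C.3. Proof of Proposition 3.5(a)

Given $\varepsilon>0$, choose $\psi_a\in\mathcal T$ so that $\xi^a=Z^{E_a}+D\psi_a$ is within $\varepsilon$ of $\zeta^{E_a}$. Put
$$v=Tu_n+n^{-k}\sum_a\eta^a_n\psi_a .$$
On $\mathcal G_n$ we have $v\in\mathcal V_n$, and $\langle f,P^*v\rangle\to\langle f,u\rangle$ uniformly by Lemma C.2(c). By (C.3) and the definition of $\mathcal T$,
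$$\Big|K^{1/2}\Big(D_nv-\sum_a\eta_n^a\xi^a\Big)\Big|\le C\Theta^2/n.\tag{C.5}$$

Let $F=\xi^a(0)\cdot K(0)\xi^{a'}(0)$, so that $|F|\le C\Theta(0)^2$. Obtain $F_t$ from $F$ by resetting all precisions outside $B(0,t)$ to one. Then $F_t$ is bounded and local. Resetting can only shrink hulls, and it preserves the islands meeting $B(0,\ell)$ when $r(0)\le t$. So, for large $t$,
$$|F-F_t|\le C\Theta(0)^2\,\mathbb 1\{r(0)>t\}.$$
By Lemma C.1 and Proposition 3.3(c), $\nu_n(F(\kappa^x))\to\nu(F)$ uniformly for $x/n\in\operatorname{supp}u$. Together with (C.5), this gives
$$\limsup_n\nu_n\big(\mathbb 1_{\mathcal G_n}\mathcal E_n(v)\big)\le\sum_{a,a'}[\xi^a,\xi^{a'}]\int\eta^a\eta^{a'}\le Q(f)+C\varepsilon .$$
By (2.2), $Q_n(f)\ge\mathbb 1_{\mathcal G_n}(2\langle f,P^*v\rangle-\mathcal E_n(v))$. Take expectations, let $n\to\infty$, and then let $\varepsilon\to0$. ∎

### C.4. Proof of Proposition 3.5(b)

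**Lemma C.3 (Div-Curl Lemma).** *Let $j=K\zeta^E-\bar AE$ and $\eta\in C_c^\infty(\Omega)$. Then, in $\nu$-probability,*
$$\sup\{|\langle\eta_nj,D_nv\rangle_n|:v\in\mathcal V_n,\ \mathcal E_n(v)\le1\}\to0 .$$

*Proof.* We work on $\mathcal G_n$. All estimates are uniform in $v$.

**Step 1: flattening.** For every finitely supported $w$, the Cauchy–Schwarz inequality and (3.2) give
$$\|j\cdot D_nw\|_1+\|\chi D_nw\|_2\le O_{\mathbb P}(1)\,\mathcal E_n(w)^{1/2}.$$
Let $v'=Tv$. Lemma C.2(a) gives $\mathcal E_n(v')\le Cn^{2\delta}(\log n)^d$. Applying (C.2) first to $v$ and then to $v'$, we obtain
$$\langle\eta_nj,D_nv\rangle_n=\langle\eta_nj,D_nTv'\rangle_n+O_{\mathbb P}(1)\,n^{2\delta-1}(\log n)^{d+1}.\tag{C.6}$$

**Step 2: frequency splitting.** Fix $1<p<2<q$ with $1/t:=1/p-1/q<1/d$, and let $p',q'$ be the conjugate exponents. Lemma C.2(a) and (C.1) give $\|D_nv'\|_p=O_{\mathbb P}(1)$. Expand $v'$ on $\mathsf B_n$ as
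$$v'(x)=\sum_\omega\hat v(\omega)e^{2\pi\mathrm i\,\omega\cdot x/(3n)},\qquad\omega\in\mathbb Z^d\cap[-3n/2,3n/2)^d .$$
Since $v'$ vanishes near the boundary of $\mathsf B_n$, Assumption 2.1(1) and the Hausdorff–Young inequality give
$$\big\||\omega|^k\hat v\big\|_{\ell^{p'}}=O_{\mathbb P}(1).$$
Split $v'=\bar v+\tilde v$ into the modes $|\omega|\le\Xi$ and $|\omega|>\Xi$, where $\Xi\ge1$, and extend both parts periodically. For $|\alpha|<k$, the Hausdorff–Young and Hölder inequalities yield
$$\|n^{|\alpha|}\nabla^\alpha\tilde v\|_q\le C\big\||\omega|^{k-1}\hat v\,\mathbb 1_{|\omega|>\Xi}\big\|_{\ell^{q'}}\le O_{\mathbb P}(1)\,\Xi^{d/t-1},\tag{C.7}$$
where the factor does not depend on $\Xi$. By Lemma C.2(a), we may replace $v'$ by $\bar v+\tilde v$ in (C.6).

**Step 3: low frequencies.** The constant mode is killed by $DT$. The other low modes are finite in number and have coefficients $O_{\mathbb P}(1)$. For each of them, (C.3), (C.4) and the ergodic theorem show that its contribution tends to zero. Hence $\langle\eta_nj,D_nT\bar v\rangle_n\to0$ in probability for fixed $\Xi$.

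**Step 4: high frequencies.** The function $T(\eta_n\tilde v)$ is finitely supported, so $\sum_xj\cdot D_nT(\eta_n\tilde v)=0$. By linearity,
$$\langle\eta_nj,D_nT\tilde v\rangle_n=-n^{-d}\sum_xj(x)\cdot D_nT\big((\eta_n-\eta_n(x))\tilde v\big)(x).$$
Only sites within $C\log n$ of $n\operatorname{supp}\eta$ contribute. For $z\in\mathsf B_n$, put
$$h(z)=\sum_{|\alpha|<k}\ \sum_{z'\in B(z,C)}n^{|\alpha|}|\nabla^\alpha\tilde v(z')|,$$
and put $h=0$ elsewhere. For $z\in B(x,r(x))$, the discrete Leibniz rule gives
$$\big|D_n\big((\eta_n-\eta_n(x))\tilde v\big)(z)\big|\le Cr(x)\,h(z).$$
Indeed, if a difference falls on $\eta_n$, then $\tilde v$ carries fewer than $k$ differences. If none does, we use $|\eta_n-\eta_n(x)|\le Cr(x)/n$ and bound a $k$th difference by two differences of order $k-1$.

Since $r\le\Theta$, Lemma C.2(a), (C.1) and (C.7) now give
$$|\langle\eta_nj,D_nT\tilde v\rangle_n|\le C\|\chi j\|_2\,\|\Theta^2h^*\|_2\le O_{\mathbb P}(1)\,\Xi^{d/t-1}.$$
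Let $n\to\infty$ and then $\Xi\to\infty$. ∎

We can now prove Proposition 3.5(b). Summation by parts and Taylor's formula give, for $v\in\mathcal V_n$,
$$\langle f,P^*v\rangle=\langle\bar A(\mathcal Du)_n,D_nv\rangle_n+\langle\epsilon_n,v\rangle_n,$$
where $\epsilon_n$ is deterministic and $|\epsilon_n|\le C/n$. By (2.3), the last term equals $\langle h,D_nv\rangle_n$ for a deterministic $h$ with $\|h\|_2\le C/n$. By (3.2), its supremum over $\mathcal E_n(v)\le1$ tends to zero in probability.

By Lemma C.3, we may replace $\bar A(\mathcal Du)_n$ by $\sum_a\eta_n^aK\zeta^{E_a}$, again up to an error that vanishes uniformly. Then (2.2) and the Cauchy–Schwarz inequality give
$$Q_n(f)^{1/2}\le\Big(n^{-d}\sum_x\sum_{a,a'}\eta_n^a\eta_n^{a'}\,\zeta^{E_a}\cdot K\zeta^{E_{a'}}\Big)^{1/2}+o_{\mathbb P}(1).$$
By the ergodic theorem, the expression in parentheses converges to $\mathfrak a(u,u)=Q(f)$. ∎

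## Appendix D. Proof of Lemma 4.3

We always have
$$\lambda_n(1+|w_n|)\le C(1\vee\tau_n)^{d_y+2}.\tag{D.1}$$
This settles the case $\tau<\infty$, so assume $\tau=\infty$.

We use the flattening map of Appendix C.1 with new parameters. Take $0<\delta<1-\beta/k$, and choose $b$ so that
$$N\ge4d_y+8\qquad\text{and}\qquad\delta N\ge d+4a(d_y+2).$$
By (D.1) and the bound on $\mathbb P(\mathcal G_n^c)$, the event $\mathcal G_n^c$ contributes a bounded amount to the fourth moment.

Choose $u^i\in C_c^\infty(\Omega)$ with $\langle f_{i'},u^i\rangle=\delta_{ii'}$, and let $v^i=Tu^i_n$. On $\mathcal G_n$ we have $v^i\in\mathcal V_n$, and Lemma C.2 with (2.3) gives
$$\mathcal E_n(v^i)\le C\|\Theta\|_2^2,\qquad\|P^*v^i\|_{H^k}\le Cn^\delta,\qquad\|P^*v^i-u^i\|_{L^2}\le Cn^{\delta-1}.$$
By interpolation, $\|P^*v^i-u^i\|_{H^\beta}\le Cn^{\delta-1+\beta/k}\to0$.

For a unit vector $w\in\mathbb R^{d_y}$, test (2.2) with $v=\sum_iw_iv^i$. For large $n$ we have $\langle\mathcal F^*w,P^*v\rangle\ge1/2$, and so
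$$w^T\Sigma_nw=Q_n(\mathcal F^*w)\ge c\,\|\Theta\|_2^{-2}\qquad\text{on }\mathcal G_n .$$
Since $\lambda_n\le(\det\Sigma_n)^{-1/2}$ and $|w_n|\le\|\Sigma_n^{-1}\|\,|y|$, it follows that
$$\lambda_n(1+|w_n|)\le C\|\Theta\|_2^{\,d_y+2}\qquad\text{on }\mathcal G_n .$$
The right side has a bounded fourth moment by Jensen's inequality and Lemma C.1. ∎
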